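\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}{Definition}[section]
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb E}
\newenvironment{pf}[1]{\par\medskip\noindent{\bf Proof of #1:}\ }{\hfill$\Box$\par\medskip}

\title{Splitting Measures and Necklaces with Fewer Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of cuts an efficient algorithm needs in order to divide $n$ measures, or a necklace with $n$ colors and at most $m$ beads of each, fairly among $k$ agents.

For two agents we determine the optimal number of cuts in the online model, up to a constant factor, for every $n\ge2$. For $\eps$-Consensus Halving it is $\Theta(1/\eps)$ if $n=2$ and $\Theta(n/\eps^2)$ if $n\ge3$. For Necklace Halving it is $\Theta(\sqrt m)$ and $\Theta(nm^{2/3})$, respectively. This answers all the questions of Alon and Graur about this model. For $k$ agents we give an online algorithm making $O(nk\log\min\{n,k\}/\eps^2)$ cuts. It is optimal for every fixed $n\ge4$, and also when $n$ is large in terms of $k$ and $\eps$. For two measures the answer is $\Theta(k/\eps)$, and for two colors it is $\Theta(\sqrt{km})$.

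In the offline model we halve any necklace in polynomial time with $O(n^2)$ cuts, however many beads it has.
\end{abstract}

\section{Introduction}

\subsection{The problems}

Both problems below ask for a fair division of a one-dimensional object. In both, the cost of a solution is its number of cuts.

\begin{definition}[$\eps$-Consensus Splitting]
The input consists of non-atomic probability measures $\mu_1,\dots,\mu_n$ on $[0,1]$. A \emph{proper solution} cuts $[0,1]$ into pieces and allocates them to $k$ agents so that, in each measure, any two shares differ by at most $2\eps/k$.
\end{definition}

\begin{definition}[Necklace Splitting]
The input is a sequence of beads, $m_i$ of which have color $i\in[n]$. We write $m=\max_i m_i$. A \emph{proper solution} cuts between beads and allocates the pieces to $k$ agents so that everyone has $\lfloor m_i/k\rfloor$ or $\lceil m_i/k\rceil$ beads of each color $i$.
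\end{definition}

When $k=2$ we say \emph{Halving} instead of Splitting. By theorems of Hobby and Rice \cite{HR}, Goldberg and West \cite{GW} and Alon \cite{Al}, solutions with $n(k-1)$ cuts exist, even for $\eps=0$.

\subsection{Hardness and approximation}

Finding these cuts is PPA-hard already for $k=2$ \cite{FG}. For measures this holds for every fixed $\eps<1/3$, as shown recently by Liu, Xing and Yan \cite{LXY}.

Alon and Graur \cite{AG} showed that additional cuts make the problems tractable. Their offline halving algorithms make $n(2+\lceil\log(1/\eps)\rceil)$ cuts for measures and $O(n\log m)$ cuts for necklaces. They also introduced an online model, in which an algorithm, called the Balancer, must cut and allocate while the input is being revealed. Here they obtained $O(nk\log(nk)/\eps^2)$ cuts for measures and, for $k=2$, $O(nm^{2/3}(\log n)^{1/3})$ cuts for necklaces. For $k=2$ they proved lower bounds of $\Omega(n/\eps^2)$ and $\Omega(nm^{2/3})$ when $n\ge3$, and of $\Omega(1/\eps)$ and $\Omega(\sqrt m)$ when $n=2$. They asked to close the four resulting gaps. We know of no later improvement of these bounds.

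The online problem is related to Spencer's balancing games \cite{Sp}. As in \cite{AG}, all algorithms here are deterministic, so the input may depend on their past decisions. Randomized balancing of an input fixed in advance behaves very differently, see \cite{KRR}.

\subsection{Our contribution}

Throughout, $n,k\ge2$ and $0<\eps\le1$. Our main result is the following.

\begin{theo}\label{main}
Online $\eps$-Consensus Splitting can be solved efficiently with
$$O\left(\frac{nk\log\min\{n,k\}}{\eps^2}\right)$$
cuts. In particular, $O(n/\eps^2)$ cuts suffice for two agents.
\end{theo}

One might expect the answer to be $\Theta(nk/\eps^2)$ for all $k$. The next theorem shows that this many cuts are necessary for $n\ge4$, but that they do not always suffice.

\begin{theo}\label{lower}
There is an absolute constant $C$ such that for $\eps\le10^{-3}$ every algorithm for Online $\eps$-Consensus Splitting makes, on some input,
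\begin{enumerate}
\item[(i)] $\Omega(k/\eps)$ cuts if $n\ge2$, and $\Omega(1/\eps^2)$ cuts if $n\ge3$;
\item[(ii)] $\Omega(nk/\eps^2)$ cuts if $n\ge4$;
\item[(iii)] $\Omega(nk\log(s+1)/\eps^2)$ cuts if $s\in[k-1]$ and $n\ge(k/\eps)^{Cs}$.
\end{enumerate}
\end{theo}

For two measures the dependence on $\eps$ improves quadratically.

\begin{theo}\label{two}
For $n=2$, Online $\eps$-Consensus Splitting can be solved efficiently with $O(k/\eps)$ cuts.
\end{theo}

For necklaces we prove the following two results.

\begin{theo}\label{neck}
Online Necklace Splitting can be solved efficiently with
$$O\left(nm^{2/3}(k\log\min\{n,k\})^{1/3}\right)$$
cuts. In particular, $O(nm^{2/3})$ cuts suffice for two agents.
\end{theo}

\begin{theo}\label{necktwo}
For $n=2$ and $m\ge k$, Online Necklace Splitting can be solved efficiently with $O(\sqrt{km})$ cuts. Every online algorithm makes $\Omega(\sqrt{km})$ cuts on some necklace with $m$ beads of each color.
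\end{theo}

Our last result improves the offline bounds of \cite{AG} when $\log(1/\eps)$, or $\log m$, grows faster than $n$. The exponent of its running time is an absolute constant.

\begin{theo}\label{off}
Offline $\eps$-Consensus Halving can be solved in time $\mathrm{poly}(n,1/\eps)$ with $O(n^2)$ cuts. Offline Necklace Halving can be solved in time $\mathrm{poly}(n,m)$ with $O(n^2)$ cuts.
\end{theo}

The table lists cases in which the online problem is now settled. The lower bounds in its first four rows are those of \cite{AG}.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
Online problem & Range & Bounds in \cite{AG} & Optimal number\\
\hline
Measures, $k=2$ & $n=2$ & $\Omega(1/\eps)$, $O(1/\eps^2)$ & $\Theta(1/\eps)$\\
 & $n\ge3$ & $\Omega(n/\eps^2)$, $O(n\log n/\eps^2)$ & $\Theta(n/\eps^2)$\\
\hline
Necklaces, $k=2$ & $n=2$ & $\Omega(\sqrt m)$, $O(m^{2/3})$ & $\Theta(\sqrt m)$\\
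 & $n\ge3$ & $\Omega(nm^{2/3})$, $O(nm^{2/3}(\log n)^{1/3})$ & $\Theta(nm^{2/3})$\\
\hline
Measures, any $k$ & $n=2$ & $O(k\log k/\eps^2)$ & $\Theta(k/\eps)$\\
 & fixed $n\ge4$ & $O(k\log k/\eps^2)$ & $\Theta(k/\eps^2)$\\
 & $n\ge(k/\eps)^{Ck}$ & $O(nk\log n/\eps^2)$ & $\Theta(nk\log k/\eps^2)$\\
\hline
Necklaces, $k\le m$ & $n=2$ & $\tilde O(k^{1/3}m^{2/3})$ & $\Theta(\sqrt{km})$\\
\hline
\end{tabular}
\end{center}

Section 2 fixes the models. The online and offline algorithms are in Section 3, and the lower bounds are in Section 4. Section 5 describes what remains open. We write $\log$ for the binary logarithm and $\ln$ for the natural one. All implied constants are absolute.

\section{Computational models and online versions}

We use the models of \cite{AG}. Offline, a necklace is given explicitly. Measures are given by an oracle that evaluates intervals and finds an interval with a prescribed left end and prescribed mass, for each $\mu_i$ and for $\mu=\sum_i\mu_i$.

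Online, the input is a sequence of \emph{cells}, revealed one at a time. After seeing a cell, the Balancer decides whether to cut just before it. If he cuts, he allocates the completed piece at once. The last piece is allocated when the input ends. The revealed cells that are not yet allocated form the \emph{open piece}. We identify cells, pieces and shares with their vectors of masses.

For necklaces the cells are the beads, and the numbers $m_i$ are known in advance. For measures the cells are polynomially many intervals, each of mass at most
$$\delta=\frac{\eps^2}{25k\log(nk)}$$
in every measure. The bound imposed in \cite{AG} lies between $\delta/4$ and $\delta$. Our algorithms allow cells of mass $\delta$ and our adversaries use cells of mass at most $\delta/4$, so all the results hold in that model. An online algorithm is \emph{efficient} if it uses polynomially many arithmetic operations and evaluations of $\exp$ and $\ln$.

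\section{Upper bounds}

\subsection{Online algorithms}

Let $\xi\in\{0,1\}$ be a random variable with mean $\alpha$, let $0\le p\le G$, and let $|\lambda|G\le1$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
\begin{equation}\label{mgf}
\E\, e^{\lambda p(\xi-\alpha)}\le 1+\alpha\lambda^2p^2\le e^{\alpha\lambda^2Gp}.
\end{equation}

\subsubsection{The $\eps$-Consensus Splitting Problem}

As in \cite{Sp,AG}, we derandomize a random allocation using hyperbolic cosines. The new feature is that each measure has its own bound on the size of a piece. This bound shrinks when the measure becomes unbalanced, and the potential shows that this happens to few measures.

\begin{lemma}\label{levels}
Online $\eps$-Consensus Splitting can be solved efficiently with $O(nk\log k/\eps^2)$ cuts.
\end{lemma}

\begin{pf}{Lemma \ref{levels}}
Put $K=\ln(64k)$ and $g=\eps^2/(800kK)$. Let $J\ge0$ be the least integer with $4^{-J}g\le\delta$. Define
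$$t_j=4^{-j}g,\quad K_j=K\quad(0\le j<J),\qquad t_J=\delta,\quad K_J=\ln(4kn).$$
Put $G_j=2t_j$ and $\lambda_j=\sqrt{kK_j/G_j}$. Then $\lambda_jG_j\le1$ for every $j$.

Each measure has a \emph{level} in $\{0,\dots,J\}$, initially $0$. We cut after a cell whenever some measure, of level $j$ say, has mass at least $t_j$ in the open piece. As $\delta\le t_j$, a measure of level $j$ has mass at most $G_j$ in every piece.

Suppose measure $i$ has level $j$. Let $S_i\le1$ be its mass allocated since it entered this level. Let $Y_{i,a}$ be the part of this mass given to agent $a$, minus $S_i/k$. Define
$$\Phi_i=\frac{16^j}{2}\left(1+\frac{e^{-K_jS_i}}{k}\sum_{a=1}^k\cosh(\lambda_jY_{i,a})\right).$$
Thus $\Phi_i=16^j$ on entering level $j$. We give each piece to the agent that minimizes $\sum_i\Phi_i$. Then every measure of level $j<J$ with $\Phi_i\ge16^{j+1}$ is promoted to level $j+1$.

Apply (\ref{mgf}) with $\alpha=1/k$ and $\lambda=\pm\lambda_j$, noting that $\lambda_j^2G_j/k=K_j$. It shows that giving the piece to a uniformly random agent does not increase any $\Phi_i$ in expectation. A promotion does not increase $\Phi_i$ either. Hence $\sum_i\Phi_i\le n$ at all times.

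A measure of level at least $j$ has $\Phi_i\ge16^j/2$, so at most $2n/16^j$ measures ever reach level $j$. Each of them causes at most $1/t_j\le4^j/g$ cuts while at that level. The number of cuts is therefore at most
$$\sum_{j\ge0}\frac{2n}{16^j}\cdot\frac{4^j}{g}=\frac{8n}{3g}=O\left(\frac{nk\log k}{\eps^2}\right).$$

It remains to bound the error. At level $j<J$, the inequality $\Phi_i<16^{j+1}$ gives $e^{\lambda_j|Y_{i,a}|}\le64ke^{K}$. At level $J$, the inequality $\Phi_i\le n$ gives $e^{\lambda_J|Y_{i,a}|}\le4kne^{K_J}$. In both cases
$$|Y_{i,a}|\le 2K_j/\lambda_j=2\sqrt{K_jG_j/k}.$$
The piece that causes a promotion adds at most $G_j\le\sqrt{K_jG_j/k}$ to this. Summing over the levels, every final share differs from $1/k$ by at most
$$\sum_{j<J}\frac{3\cdot2^{-j}\eps}{20k}+2\sqrt{\frac{2\delta\ln(4kn)}{k}}\le(0.3+0.67)\frac{\eps}{k}<\frac\eps k ,$$
where we used $\ln(4kn)\le2\ln(kn)$. So the solution is proper.
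\end{pf}

When $k$ is much larger than $n$ we pass the pieces down a binary tree. This is a standard device in multicolor discrepancy \cite{DS}, used online in \cite{ADMR}. Every node has its own potential, so no union bound over the agents is needed.

\begin{lemma}\label{tree}
Suppose vectors in $[0,G]^n$ arrive online, their sum is at most $1$ in each coordinate, and $\gamma=36\sqrt{kG\ln(2n)}\le1$. They can be allocated efficiently so that, at all times and in each coordinate, every share is within $\gamma/k$ of the average share.
\end{lemma}

\begin{pf}{Lemma \ref{tree}}
Make the agents the leaves of a binary tree in which a node $v$ with $k_v\ge2$ leaves has children with $\lfloor k_v/2\rfloor$ and $\lceil k_v/2\rceil$ leaves. Fix such a node, and let $\alpha$ be the fraction of its leaves under the left child. Let $S_i$ be the mass in coordinate $i$ that has passed through $v$, and let $Y_i$ be the mass sent left minus $\alpha S_i$. Put $\lambda=\sqrt{k\ln(2n)/(Gk_v)}$, so that $\lambda G\le1$.

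The node sends each vector to the child that minimizes $\sum_i e^{-\lambda^2GS_i}\cosh(\lambda Y_i)$. By (\ref{mgf}) this sum never exceeds $n$. Thus, if $S_i\le2k_v/k$, then
$$|Y_i|\le\lambda GS_i+\ln(2n)/\lambda\le3\sqrt{Gk_v\ln(2n)/k}.$$
Each child has at least $k_v/3$ leaves. So the mass per leaf in a child differs from that in $v$ by at most $3|Y_i|/k_v\le\gamma/(4k\sqrt{k_v})$.

The numbers $k_v$ grow by a factor of at least $3/2$ from child to parent. Hence $\sum k_v^{-1/2}<4$ over the internal nodes of a path from the root. By induction from the root, the mass per leaf in every node is within $\gamma/k$ of that in the root. In particular it is at most $2/k$, which is the hypothesis on $S_i$ needed to continue the induction.
\end{pf}

\begin{pf}{Theorem \ref{main}}
If $k<(2n)^{72}$, then $\log k=O(\log\min\{n,k\})$ and we use Lemma \ref{levels}. Otherwise put $G=\eps^2/(1296k\ln(2n))$, and note that $\delta\le G/2$. Cut whenever some measure has mass at least $G/2$ in the open piece, and allocate by Lemma \ref{tree}, with $\gamma=\eps$. The solution is proper and has at most $2n/G=O(nk\log n/\eps^2)$ cuts.
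\end{pf}

\subsubsection{Two measures}

The Balancer knows the vector $R$ of unallocated masses. An error parallel to $R$ is harmless, since it only means that some agent is served earlier than the others. In the plane this leaves one direction in which high accuracy is needed. We control that direction by a logarithmic barrier, and keep the remaining demands of the agents within a constant factor of each other. For $v\in\mathbb R^2$ write $|v|=v_1+v_2$.

\begin{lemma}\label{plane}
There are absolute constants $c>0$ and $C_1\ge1$ with the following property. Suppose the vector $R_0$ of total masses of two measures is known, $|R_0|=2$, and every cell $p$ has $|p|\le c\eps^{3/2}/(2k)$. Then an efficient online algorithm makes $O(k/\eps)$ cuts and gives every agent $R_0/k$, up to $C_1\eps/k$ in each coordinate. This remains true if further cuts, which are not counted, are imposed on it.
\end{lemma}

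\begin{pf}{Lemma \ref{plane}}
The constant $c$ will be sufficiently small. There is a phase for every $j\ge0$ with $2^{-j}\ge\eps$. Phase $j$ ends at the first cut after which $|R|\le2^{-j}$. Its parameters are
$$r=2^{-j}/k,\qquad E=2^{-j/4}\eps/k,\qquad \kappa=c2^{-j/4},\qquad \nu=E/r\le1.$$
We cut whenever the open piece $p$ has $|p|\ge\kappa E/2$. Since $\kappa E\ge c\eps^{3/2}/k$, every piece has $|p|\le\kappa E$. Hence $r/2\le|R|/k\le2r$ throughout the phase. The phase makes at most $2^{2-j}/(\kappa E)=4k2^{-j/2}/(c\eps)$ cuts, and these numbers sum to $O(k/\eps)$.

\medskip\noindent\emph{The invariant.}
Agent $a$ has a demand vector $A_a$, initially $R_0/k$, from which we subtract the pieces he receives. Thus $\sum_aA_a=R$. We also keep two real numbers $s$ and $z$, initially $R_2/|R|$ and $\ln(2/k)$. Put
$$x_a=\frac{A_{a,2}-s|A_a|}{E},\qquad w_a=\ln|A_a|-z,\qquad M_a=w_a^2+\nu\phi(x_a),$$
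where $\phi(x)=-\ln(1-x^2)$ for $|x|<1$ and $\phi(x)=\infty$ otherwise. Initially $M_a=0$. We show by induction that $M_a\le1$ for all $a$ at all times. This invariant gives $|w_a|\le1$ and $|x_a|<1$, and therefore
\begin{equation}\label{inv}
r/15\le|A_a|\le15r,\qquad \big|s-R_2/|R|\big|\le kE/|R|\le2\nu .
\end{equation}

At the end of each phase we \emph{round}: we replace $A_a$ by $|A_a|R/|R|$, and $s$ by $R_2/|R|$. This preserves $\sum_aA_a$ and each $w_a$, and makes $x_a=0$. So $M_a$ does not increase when we pass to the next phase. By (\ref{inv}), rounding changes each coordinate of $A_a$ by at most $31E$. Over all phases these changes add up to $O(\eps/k)$.

\medskip\noindent\emph{Allocating a piece.}
Let $p\ne0$ be a piece and put $t=p_2/|p|$. Move $(s,z)$ along the path $(t+(s-t)e^\theta,\ z-\theta)$, $\theta\ge0$. In terms of the current values, the derivative of $M_a$ along this path is
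$$d_a=2w_a+\nu\phi'(x_a)|A_a|(t-s)/E.$$
If some $d_a\ge-\kappa$ at $\theta=0$, we do not move. Otherwise we move, keeping all $d_a\le0$, to a point where some $d_a\ge-\kappa$. Such a point exists, because $w_a$ grows at unit speed, while $|w_a|\le1$ as long as $M_a$ has not increased. It can be found by bisection, as $M_a$ is convex in $e^\theta$ while $w_a\le1$.

No $M_a$ has increased so far. We now give $p$ to an agent $b$ with $d_b\ge-\kappa$. This affects only $M_b$. Put $q=|p|/|A_b|$ and $h=q/\nu$. By (\ref{inv}), $q\le h\le15\kappa$ and $|t-s|\le3$. The number $x=x_b$ changes by $y=-|p|(t-s)/E$, and $|y|\le45h$. Multiplying $d_b\ge-\kappa$ by $-h$ gives
\begin{equation}\label{first}
\phi'(x)y\le(2w_b+\kappa)h\le3h.
\end{equation}
We claim that
\begin{equation}\label{second}
\phi(x+y)-\phi(x)\le(2w_b+\kappa)h+O(h^2).
\end{equation}
Let $\rho=1-|x|$. We may assume $100h\le1/2$, and we have $\phi''\le8/\rho^2$ within distance $\rho/2$ of $x$. If $|y|\le100h\rho$, then (\ref{second}) follows from Taylor's formula and (\ref{first}).

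Suppose instead that $|y|>100h\rho$. Then $\rho<1/2$, so $|\phi'(x)|\ge1/(2\rho)$ and $|\phi'(x)y|>50h$. By (\ref{first}) the step $y$ points towards $0$, and it does not pass $0$ since $|y|\le45h<|x|$. Shortening it to length $100h\rho$ can thus only increase $\phi(x+y)$. For the shortened step, Taylor's formula bounds the change in $\phi$ by $-50h+O(h^2)$. This proves (\ref{second}).

The number $w_b$ changes by $\ln(1-q)$, so $w_b^2$ changes by $-2w_bq+O(q^2)$. Together with (\ref{second}), this shows that $M_b$ increases by at most
$$\kappa q+O(\nu h^2+q^2)=O(\kappa q),$$
with a constant independent of $c$. By (\ref{inv}), the values $q$ of the pieces given to one agent in one phase sum to $O(1)$. Hence the total increase of $M_b$, including the present step, is $O(c\sum_j2^{-j/4})$. This is at most $1$ for small $c$, and the invariant follows.

\medskip\noindent\emph{The end.}
After the last phase $|R|<2\eps$, and the rounded demands are nonnegative vectors with $|A_a|\le30\eps/k$. From now on cut whenever $|p|\ge\eps/k$, and give each piece to the agent who has received the least total mass since the last phase. This takes at most $2k$ cuts and gives each agent at most $4\eps/k$ more. Taking the roundings into account, every share is $R_0/k$ up to $O(\eps/k)$.
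\end{pf}

\begin{pf}{Theorem \ref{two}}
Apply Lemma \ref{plane} with $\eps/C_1$ in place of $\eps$. Cells have $|p|\le2\delta\le\eps^2/k$, so its hypothesis holds when $\eps$ is below an absolute constant. For larger $\eps$, Theorem \ref{main} gives $O(k)$ cuts.
\end{pf}

\subsubsection{Necklace Splitting}

Following \cite{AG}, we finish each color bead by bead. Once a color is declared \emph{critical}, we cut before and after each of its remaining beads, and give the bead to an agent with the fewest beads of that color. If nobody has more than $\lfloor m_i/k\rfloor$ beads of color $i$ when this starts, the color ends up properly divided. Indeed, no agent is raised above $\lfloor m_i/k\rfloor$ until all have reached it.

\begin{pf}{Theorem \ref{neck}}
Put $\Lambda=\ln(2\min\{n,k\})$. If $m\le36^3k\Lambda$, we can afford to cut everywhere. Otherwise let $\ell=\lfloor(m/(k\Lambda))^{1/3}\rfloor$. Declare color $i$ critical as soon as some agent has more than $\lfloor m_i/k\rfloor-\ell$ of its beads. Beads of the other colors are collected into \emph{ordinary} pieces. Such a piece ends when it has $\ell$ beads or when the next bead has a critical color. However the ordinary pieces are allocated, the solution is proper.

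Let $S_i$ be the number of beads of color $i$ allocated in ordinary pieces. Let $Y_{i,a}$ be the number of these given to $a$, minus $S_i/k$, and let $Y_i$ be the final value of $\max_aY_{i,a}$. When color $i$ becomes critical we have $S_i/k+Y_i>m_i/k-1-\ell$, so fewer than $k(Y_i+\ell+1)$ of its beads remain. The cost therefore depends only on the sum of the $Y_i$. We show how to ensure that
\begin{equation}\label{avg}
\sum_iY_i=O\big(n\sqrt{\Lambda\ell m/k}\big).
\end{equation}

If $k>n$, give every bead mass $1/m$ and use Lemma \ref{tree} with $G=\ell/m$. Here $\gamma\le36(k\Lambda/m)^{1/3}\le1$, and $Y_i\le\gamma m/k$ gives (\ref{avg}).

If $k\le n$, put $\lambda=\sqrt{k\Lambda/(\ell m)}\le1/\ell$, and allocate each ordinary piece so as to minimize $\sum_{i,a}\exp(\lambda Y_{i,a}-\Lambda S_i/m)$. By (\ref{mgf}) this sum never exceeds $nk$. Hence $\sum_ie^{\lambda Y_i}\le ne^{2\Lambda}$. By convexity $\sum_iY_i\le2n\Lambda/\lambda$, which is (\ref{avg}).

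The number of cuts is at most
$$\frac{nm}{\ell}+2k\sum_i(Y_i+\ell+1)=O\big(nm^{2/3}(k\Lambda)^{1/3}\big),$$
as required.
\end{pf}

\begin{pf}{Theorem \ref{necktwo}, upper bound}
Let $H=k\lceil C_1\sqrt{m/k}+1\rceil$. Treat the last $H$ beads of each color, or all of them if there are fewer, as critical. This costs $O(\sqrt{km})$ cuts. Let $N\le2m$ be the number of other beads. If $N<(4/c)^4k$, treat them as critical too.

Otherwise give each of them mass $2/N$, and allocate them by Lemma \ref{plane} with $\eps=\sqrt{k/N}$. The cuts around critical beads are the imposed cuts. The lemma makes $O(\sqrt{kN})$ further cuts, and its error is at most $C_1\sqrt{m/k}$ beads. So if $m_i>H$, each agent gets at most $(m_i-H)/k+C_1\sqrt{m/k}\le m_i/k-1$ non-critical beads of color $i$. All of these are allocated before the first critical bead of that color, and thus the solution is proper.
\end{pf}

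\subsection{Offline algorithms}

The offline algorithm of \cite{AG} keeps at most $n$ fractionally allocated intervals, and spends $n$ cuts to halve their size. We spend $O(n)$ cuts to divide their size by $q$, in time $q^{O(n)}$. The next lemma guarantees that such a step exists. Its proof combines the halving theorem with the digit-by-digit rounding of Lov\'asz, Spencer and Vesztergombi \cite{LSV}. For constant $x$, compare Stromquist and Woodall \cite{SW}.

\begin{lemma}\label{step}
Let $\mu_1,\dots,\mu_n$ be finite non-atomic measures on an interval. Let $x$ be a step function with at most $n$ steps and values in $[0,1]$. Then there is a $\{0,1\}$-valued step function $y$ with at most $3n$ jumps and $\int y\,d\mu_i=\int x\,d\mu_i$ for all $i$.
\end{lemma}

\begin{pf}{Lemma \ref{step}}
For a step function $f$, let $V(f)$ be the sum of the absolute values of its jumps. Suppose the values of $f$ are multiples of $2^{-b}$ in $[0,1]$, where $b\ge1$. Let $U$ be the set on which $2^bf$ is odd. The halving theorem \cite{HR,Al}, applied to the restrictions of the measures to $U$, gives a $\pm1$-valued function $\sigma$ with at most $n$ sign changes and $\int_U\sigma\,d\mu_i=0$ for all $i$.

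Both functions $f^\pm=f\pm2^{-b}\sigma1_U$ have the same integrals as $f$, and their values are multiples of $2^{1-b}$ in $[0,1]$. Suppose that at some point $2^bf$ jumps by $u$ and $\sigma1_U$ jumps by $v$. The average of $|u+v|$ and $|u-v|$ is $\max\{|u|,|v|\}\le|u|+2$. If $\sigma$ does not change sign there, this average equals $|u|$, because then either $v=0$, or $|v|=1$ and $u$ is odd. Hence one of $f^\pm$ satisfies $V(f^\pm)\le V(f)+2n2^{-b}$.

If $x$ has dyadic values, repeat this down to $b=1$. We obtain a $\{0,1\}$-valued $y$ with $V(y)\le V(x)+2n\le3n$. In general, approximate the values of $x$ by dyadic ones. Along a subsequence the resulting functions $y$ have the same pattern of values and their jump points converge. The measures have no atoms, so the limit has the required integrals.
\end{pf}

\begin{pf}{Theorem \ref{off}}
If $\eps\ge2^{-n}$, the algorithm of \cite{AG} already makes $O(n^2)$ cuts. Otherwise put $q=\lceil\eps^{-1/n}\rceil\ge2$, so that $q^n\le\eps^{-2}$.

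We maintain a partition into intervals, each with a coefficient in $[0,1]$ that is the fraction owned by agent 1. His fractional share of every measure is exactly $1/2$. An interval is \emph{floating} if its coefficient is neither $0$ nor $1$. After round $j$ there are at most $n$ floating intervals, each of $\mu$-mass $q^{-j}$. We start with $n$ intervals of $\mu$-mass $1$ and coefficient $1/2$.

In a round, concatenate the floating intervals and divide each into $q$ parts of equal $\mu$-mass, without cutting yet. Go over all choices of at most $3n$ \emph{special} parts, and of a coefficient $0$ or $1$ for each maximal run of other parts. There are at most $(eq^3)^n2^{3n+1}=q^{O(n)}$ choices. For each, use linear programming to look for coefficients in $[0,1]$ for the special parts that preserve the $n$ shares.

Some choice succeeds. Indeed, take $y$ from Lemma \ref{step}. For each jump of $y$, make a part whose closure contains it special. Every other run then has a constant value of $y$. On a special part $P$, the contribution of $y$ is a vector $(\int_Py\,d\mu_i)_i$, which need not be a multiple of the vector of $P$. We therefore run the search in the following slightly more generous form, which only requires an approximate match.

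Divide each floating interval into $q$ parts as above, and let $\omega=q^{-j-1}$ be their $\mu$-mass. Let $\mathcal C_P$ be the set of all vectors $(\int_Pf\,d\mu_i)_i$ with $f:P\to[0,1]$. A choice is \emph{feasible} if the shares can be preserved by taking one vector from $\mathcal C_P$ for each special part $P$. The function $y$ shows that a feasible choice exists. To turn this into a step of the algorithm we must keep the variation of the fractional allocation bounded, so we now state the round in its final form.

Fix once and for all a grid of $\mathrm{poly}(n,1/\eps)$ cells of equal $\mu$-mass $\eta\le\eps/(24n^2J)$, refining the parts of all rounds, where
$$J=\left\lceil\frac{\log(12n/\eps)}{\log q}\right\rceil=O(n).$$
The state after round $j$ is a function $x$ with values in $[0,1]$, constant on grid cells, with the following properties:
\begin{itemize}
\item $|\int x\,d\mu_i-1/2|\le3n\eta j$ for all $i$;
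\item $x$ is $\{0,1\}$-valued outside a set $F$ of at most $n$ intervals, on each of which it is constant and each of which has $\mu$-mass at most $q^{-j}$.
\end{itemize}
In the next round, concatenate the intervals of $F$ and divide them along the partition of $[0,1]$ into intervals of $\mu$-mass $q^{-j-1}$. This gives at most $n(q+1)$ parts. Go over the $q^{O(n)}$ choices of at most $3n$ special parts and of values on the other runs, as before. For each choice solve the linear program whose variables are the values in $[0,1]$ on the grid cells of the special parts. Its constraints say that the new function $x'$ has $V(x')\le3n$ on the concatenation, and that each integral changes by at most $3n\eta$.

This program is feasible for some choice. To see this, move each jump of $y$ to the left end of a grid cell whose closure contains it, and make the part containing that cell special. This does not increase $V(y)$, and changes each integral by at most $3n\eta$.

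It remains to simplify a feasible $x'$ without changing its integrals. Call a maximal run of cells of the concatenation on which $x'$ is constant a \emph{block}. While more than $n$ blocks have fractional values, there is a nonzero change of these values that preserves the $n$ integrals. The variation is linear along this change until a value reaches $0$ or $1$ or two adjacent blocks merge. Move in a direction in which the variation does not increase until one of these events occurs. Each move reduces the number of fractional blocks, so we end with at most $n$ of them and with $V(x')\le3n$. There are then at most $5n$ jumps: at most $2n$ at ends of fractional blocks, and at most $3n$ of size $1$.

The fractional blocks lie within the special parts. Cut at all jumps and at the ends of the special parts, using at most $11n$ cuts. Each fractional interval now has $\mu$-mass at most $q^{-j-1}$. While more than $n$ of them are fractional, change their values along a linear dependence until one value reaches $0$ or $1$. This needs no further cuts and restores both properties.

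After $J$ rounds the fractional intervals have total $\mu$-mass at most $\eps/12$, and $3n\eta J\le\eps/8$. Allocate these intervals arbitrarily. Every share is then within $\eps/2$ of $1/2$. We have made at most $n+11nJ=O(n^2)$ cuts, in time $q^{O(n)}\mathrm{poly}(n,1/\eps)=\mathrm{poly}(n,1/\eps)$.

For a necklace, replace each bead of color $i$ by an interval of $\mu_i$-mass $1/m_i$ and take $\eps=1/(2m)$. It is shown in \cite[Section 4.2.2]{AG} that a proper solution of this instance can be converted efficiently into a proper solution for the necklace with no more cuts.
\end{pf}

\section{Lower bounds}

\subsection{The $\eps$-Consensus Splitting Problem}

Fix an online algorithm that always finds a proper solution, and put $D=2\eps/k$. All cells below have mass at most $\eta\le D$ in each measure. The grid has $O(n/\eta)$ cells, and those that are not needed are left empty.

\subsubsection{Punishment and tolls}

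The adversary keeps $\mu_n$ in reserve. The following is the punishment argument of \cite{AG}, stated for $k$ agents.

\begin{lemma}\label{punish}
As long as no mass of $\mu_n$ has been revealed, in every measure the allocated shares differ by at most $3D$, and the open piece has mass at most $5D$.
\end{lemma}

\begin{pf}{Lemma \ref{punish}}
Let $R$ be the vector of unrevealed masses, so $R_n=1$. Complete the input by cells proportional to $R$. The final share of agent $a$ is then $y_a+t_aR$, where $y_a$ is his present share, together with the open piece if he eventually gets it. Looking at $\mu_n$ gives $|t_a-t_b|\le D$, and hence $\|y_a-y_b\|_\infty\le2D$. Just after a cut the open piece is a single cell, so the allocated shares differ by at most $2D+\eta\le3D$. They do not change between cuts, so the open piece has mass at most $2D+3D$.
\end{pf}

The adversary of \cite{AG} attacks two agents, and can force only these two to take small pieces. To force small pieces on everyone, we charge a \emph{toll}: each piece begins with mass $\tau$ of a separate measure, and the attack starts only after that. No final share exceeds $1/k+D\le2/k$. Therefore
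\begin{equation}\label{toll}
\text{an agent gets at most $2/(k\tau)$ pieces containing a full toll of a given measure.}
\end{equation}

Given $\tau\le1/8$, put $T=\lfloor1/(4\tau)\rfloor$. Let $\eta$ be the largest number not exceeding $\min\{\delta/4,D/T\}$ for which $\tau/\eta$ is an integer. A \emph{round} lasts from one cut, or from the start, until the next cut. The last cell revealed in a round belongs to the next piece, and we call it \emph{stray}. All other cells are \emph{regular}.

Each measure will be used in at most $T$ rounds, so its stray mass is at most $D$. By Lemma \ref{punish}, after every round
\begin{equation}\label{reg}
\text{the regular shares of any two agents differ by at most $4D$ in each measure.}
\end{equation}
A toll measure uses mass at most $T\tau\le1/4$. Any other measure will be used in a round only if its allocated regular mass is below $1/2$, so by Lemma \ref{punish} it uses at most $1/2+7D<1$. Thus the adversary never runs out of mass, and every round ends.

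\begin{pf}{Theorem \ref{lower}, parts (i) and (ii)}
If only $\mu_1$ is revealed, Lemma \ref{punish} forces $\Omega(1/D)=\Omega(k/\eps)$ cuts.

For (ii), let $\tau=10^5\eps^2/k$ and form $\lfloor(n-1)/3\rfloor$ disjoint triples of measures other than $\mu_n$. We treat the triples one after another. It suffices to force $T=\Omega(k/\eps^2)$ rounds with each. One measure of the triple is the toll, and the other two are used for the attack.

At the start of a round, let $(x,y)$ be the regular share of agent 1 minus that of agent 2 in the two attack measures. By (\ref{reg}), $|x|,|y|\le4D$. The adversary reveals $\tau/\eta$ toll cells of mass $\eta$. He continues with cells of total mass $\eta$, divided between the attack measures in the ratio $(5D-y):(5D+x)$. He leaves the triple after $T$ rounds, or when the allocated regular attack mass reaches $1/2$.

Suppose the latter happens. For each piece let $\lambda$ be its regular attack mass. The direction of attack is orthogonal to $v=(x+5D,y-5D)$. So a piece given to agent 1 or 2 increases $\|v\|_2^2$ by at least $\lambda^2/2$, and other pieces do not change $v$. Since $\|v\|_2^2\le162D^2$, the pieces of agent 1 satisfy $\sum\lambda^2\le324D^2$. By (\ref{reg}) they also satisfy $\sum\lambda\ge1/(2k)-8D\ge1/(4k)$. By Cauchy--Schwarz, at least
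$$\frac{1}{16k^2\cdot324D^2}=\frac1{20736\,\eps^2}$$
of them have $\lambda>0$. Each of these contains a full toll. This contradicts (\ref{toll}), as $2/(k\tau)=1/(50000\,\eps^2)$. So the triple lasts $T$ rounds, proving (ii).

For the second claim in (i), use two attack measures and omit the toll cells. Either there are $T$ rounds, or the count above gives $\Omega(1/\eps^2)$ pieces.
\end{pf}

\subsubsection{Many measures}

With many measures the adversary can attack many agents at once. He takes two triples in the same state and pushes them in opposite directions, so that a random triple performs a symmetric random walk. A similar pairing is used for the carpool problem in \cite{AANRSW}. We analyze the walk by a standard change of measure and a second moment estimate.

\begin{pf}{Theorem \ref{lower}, part (iii)}
By part (ii) we may assume $s\ge256$. Put
$$\beta=256\eps,\qquad B=\frac{\ln s}{2\beta^2},\qquad \tau=\frac2{kB}.$$
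Then $T=\Omega(k\log s/\eps^2)$. Form $N=\lfloor(n-1)/3\rfloor$ triples, each with a toll measure, a \emph{plus} measure and a \emph{minus} measure. In a given triple, let $f_a$ be the sum of the regular plus and minus shares of agent $a$, and let $z_a$ be the first minus the second. Let $n_a^+$ and $n_a^-$ count his pieces with positive regular plus mass and positive regular minus mass.

The \emph{state} of a triple is $(n_a^+,n_a^-,f_a,z_a-z_k)_{a\le s}$. A triple is \emph{finished} if $\sum_{a=1}^kf_a\ge1/2$. It is \emph{live} if it is not finished and has been used in fewer than $T$ rounds.

In each round the adversary picks two live triples in the same state. He reveals $\tau/\eta$ cells with mass $\eta$ in both toll measures. He continues with cells that have mass $\eta$ in the plus measure of the first triple and mass $\eta$ in the minus measure of the second. He stops when no two live triples have the same state.

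By (\ref{toll}), $n_a^++n_a^-\le B\le1/\eta$, so there are at most $(3/\eta)^{4s}$ states. We have $1/\eta\le(k/\eps)^{O(1)}\log n$. If $C$ is large, the assumptions $n\ge(k/\eps)^{Cs}$ and $s<k$ give $(\log n)^{4s}\le\sqrt n$, and then $(3/\eta)^{4s}\le N/4$. So at most $N/4$ triples are live at the end. We show that at most $N/2$ are finished. It follows that at least $N/4$ triples were used $T$ times, so there were at least $NT/8$ rounds, as needed.

For each triple and each $a\le s$ define
$$L_a=(1+\beta)^{n_a^+}(1-\beta)^{n_a^-},\qquad Y_a=z_a-z_k-\beta f_a .$$
Let $\E$ denote the average over all $N$ triples. After every round, for distinct $a,b\le s$,
\begin{equation}\label{mart}
\E L_a=\E[L_aL_b]=\E\big[L_a^2(1+\beta^2)^{-n_a^+-n_a^-}\big]=1,\qquad \E[L_aY_a]=0.
\end{equation}
These identities hold initially. The two triples of a round start with the same values, and the piece has the same regular attack mass $\lambda$ in both. If $\lambda=0$, nothing changes. If $\lambda>0$ and agent $a$ gets the piece, the two pairs $(L_a,Y_a)$ become
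$$\big((1+\beta)L_a,\ Y_a+(1-\beta)\lambda\big)\qquad\text{and}\qquad\big((1-\beta)L_a,\ Y_a-(1+\beta)\lambda\big).$$
If agent $k$ gets it, they become $(L_a,Y_a-\lambda)$ and $(L_a,Y_a+\lambda)$. Otherwise they do not change. In every case the averages in (\ref{mart}) are preserved.

Let $F$ be the indicator of being finished at the end. By (\ref{reg}), all triples have $|z_a-z_k|\le8D$, and finished ones have $f_a\ge1/(4k)$. Hence, by (\ref{mart}),
$$\E[L_aF]\le4k\,\E[L_af_a]=\frac{4k}{\beta}\,\E[L_a(z_a-z_k)]\le\frac{32kD}{\beta}=\frac14 .$$
Put $L=\frac1s\sum_{a\le s}L_a$. By (\ref{mart}) again, $\E(L-1)^2\le(1+\beta^2)^B/s\le s^{-1/2}\le1/16$. Therefore $\E F\le\E[LF]+\E|L-1|\le1/2$.
\end{pf}

\subsection{Necklace Splitting}

We extend the argument given in \cite{AG} for two agents and two colors.

\begin{pf}{Theorem \ref{necktwo}, lower bound}
Let $r\ge k$ be the largest number of pieces the algorithm creates on a necklace with $m$ beads of each color. For $0\le t\le m$ put $\rho=(m-t)/m$ and define a necklace $I_t$ as follows. It begins with $t$ beads of color 1. In the remaining \emph{tail}, the $j$th bead of color 2 is followed by $\lfloor\rho j\rfloor-\lfloor\rho(j-1)\rfloor$ beads of color 1. Give tail beads weight $1$ for color 1 and $-\rho$ for color 2. Every prefix of the tail has weight in $(-2,0]$, so every interval in it has weight at most $2$ in absolute value.

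Let $x_a(t)$ be the number of the first $t$ beads that agent $a$ gets on input $I_t$. The solution is proper, so his part of the tail has weight within $2$ of $t/k-x_a(t)$. Hence
$$\sum_a|x_a(t)-t/k|\le2k+2r\le4r.$$
Suppose $t'=t+32r\le m$, and add these inequalities for $t$ and $t'$. An agent with $x_a(t')\le x_a(t)$ contributes at least $32r/k$. So at least $3k/4$ agents have $x_a(t')>x_a(t)$.

The decision after bead $j$ depends only on the first $j+1$ beads. Therefore, on input $I_{t'}$, each of these agents gets either the piece containing bead $t'$ or a piece ending at one of the beads $t,\dots,t'-1$. The latter pieces are also created on input $I_m$, and there are at least $3k/4-1\ge k/4$ of them. Summing over disjoint ranges gives $r\ge\lfloor m/(32r)\rfloor k/4$. If $m\ge32r$, this yields $r^2\ge km/256$. Otherwise $r>m/32\ge\sqrt{km}/32$.
\end{pf}

\section{Open problems}

The online problem is now settled for two agents, but some cases remain when $k$ is unbounded. For $n\ge4$ measures, Theorems \ref{main} and \ref{lower} differ by a factor of at most $O(\log\min\{n,k\})$. They match if $n$ or $k$ is bounded, and also if $n\ge(k/\eps)^{Cs}$ for some $s\ge k^{\Omega(1)}$. We do not know the answer in between. For $n=3$ our bounds are $\Omega(k/\eps+1/\eps^2)$ and $O(k/\eps^2)$, since the toll uses a fourth measure. For necklaces with at least three colors, we have not determined the dependence on $k$.

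In the offline model, Theorem \ref{off} and \cite{AG} together give $O(n\min\{n,\log m\})$ cuts for Necklace Halving. We could not decide whether $O(n)$ cuts can be found in polynomial time. Even $o(n\log n)$ cuts is open when $m$ is polynomial in $n$.

\end{document}
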